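\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf Strict Harris criterion for level statistics\\
and the Anderson transition in high dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{125mm}
{\large\bf Abstract}\\
The self-consistent theory of localization puts the upper critical
dimension of the Anderson transition at $d_{c2}=4$. It leads to a modified
finite-size scaling, which has been fitted to numerical data for
$d=4,5,6$. We prove that its law for level statistics is false for $d>4$
whenever the site energies contain an independent Lorentzian term, however
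weak. Let $\omega(\tau)$ be the largest energy window in which the number
variance, within a distance $\tau$ of the transition, falls appreciably
below its critical value. We show that $\int_0\omega(\tau)\,d\tau/\tau^3$
is bounded uniformly in the volume. Neither scaling, localization nor
multifractality is assumed. The bound excludes the crossover energies
$\tau^2$ ($d>4$) and $\tau^2/\ln(1/\tau)$ ($d=4$) of the self-consistent
theory. For one-parameter scaling of the number variance it sharpens the
Chayes inequality to $d\nu>2$.
\end{minipage}
\end{center}

\sect{1. Introduction}

The critical behavior of the Anderson transition in high dimensions is
still disputed. The most explicit case for $d_{c2}=4$ was made by Suslov
\cite{S1,S2,S3}. From the theory of Vollhardt and W\"olfle \cite{VW} he
derived laws that replace one-parameter scaling \cite{AALR} for $d\ge4$, and
he showed that the numerical data then available are compatible with them
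\cite{S1}.

His law for level statistics concerns the number $N$ of levels in an energy
window of width $\omega$, in a system of $V=L^d$ sites. Put $s=V\omega$,
which is $\langle N\rangle$ up to the density of states, and let $\tau$ be
the distance to the transition. For $d>4$ the law reads
$$
\frac{\Var N}{\langle N\rangle}=Y_s(X)\,,\qquad
X=\pm\tau\,(V/s)^{1/2}\,,
\eqno(1)
$$
with the two signs for the two phases (Eqs.~12, 14 and 19 of \cite{S1}, where
$X\propto\pm x^2$). As $s\to\infty$, the function $Y_s$ tends to a limit given
parametrically by
$$
Y=k_1u\ln\frac{1+k_1+k_1u}{k_1+k_1u}\,,\qquad
X\propto\frac{(1+u)^{1/2}-Bu}{u^{1/2}}\,,\qquad 0<u<\infty\,.
\eqno(2)
$$
It is positive at $X=0$ and decreases to zero in the metal. The large-$s$
form of (1) is the one compared in \cite{S1} with the data for $d=5,6$. For
$d=4$, the variable $X$ is divided by $(\ln L)^{1/2}$.

Fits at small $L$ have not decided whether (1) is true. Here we decide it
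for the Hamiltonians
$$
H=H_0+\sum_x(U_x+Wc_x)\,|x\rangle\langle x|\,,\qquad W>0\,.
\eqno(3)
$$
The $c_x$ are independent, with density $1/\pi(1+c^2)$. The $U_x$ are real
random variables with arbitrary distributions, independent of each other and
of the $c_x$. The matrix $H_0$ is any Hermitian $V\times V$ matrix. In the
applications it is the hopping on a periodic cubic lattice and the $U_x$ are
identically distributed. The case $U=0$ is the Lloyd model \cite{Lloyd}.
Box or Gaussian disorder with any Lorentzian admixture is also included.

Let $N$ count the levels in $[E,E+\omega)$, and combine the control
parameters into $w=E+iW$. Fix a reference point $w_c$, and choose the origin
and the unit of energy so that $w_c=i$. We have a mobility edge in mind, but
the theorems hold for any $w_c$. Define
$$
y(w,\omega)=\frac{\Var N}{V\omega}\,,\qquad
r(w)=\left|\frac{w-i}{w+i}\right|\,.
\eqno(4)
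$$
Near $w_c$ we have $r(w)\approx|w-w_c|/2$. For $0<\epsilon\le1$ define the
crossover energy
$$
\omega_\epsilon(\tau)=\sup\left\{\omega\le\epsilon:\
y(w,\omega)\le y(w_c,\omega)-\epsilon\ \mbox{ for some $w$ with }
r(w)\le\tau\right\},
\eqno(5)
$$
and set it to zero if there is no such $\omega$. It is a nondecreasing function
of $\tau$.

\medskip\noindent{\bf Theorem 1.} {\it For every Hamiltonian (3), with
$\tau_0=\epsilon^2/4800$,}
$$
\int_0^{\tau_0}\omega_\epsilon(\tau)\,\frac{d\tau}{\tau^3}\le
\frac{4\cdot10^4}{\epsilon^3}\left(1+\ln\frac{32}{\epsilon}\right).
\eqno(6)
$$

The right side does not depend on $V$, $H_0$ or the distribution of $U$.
Law (1) requires $\omega_\epsilon(\tau)\gtrsim\tau^2$ over arbitrarily many
octaves of $\tau$, so it contradicts (6).

A second estimate applies to a single window, including $s\sim1$. Let
$G=(H-i\Gamma)^{-1}$, taken at $W=1-\Gamma$, and let
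$\rho(\Gamma)=V^{-1}\sum_x\langle(\im G_{xx})^{1/2}\rangle$. This measures the
typical local density of states at the transition.

\medskip\noindent{\bf Theorem 2.} {\it If $\omega\le\epsilon$ and
$y(w,\omega)\le y(w_c,\omega)-\epsilon$, then for every $0<\Gamma\le1/2$
$$
r(w)^2\ge c\,\epsilon^3\,\omega\,
\left[\rho(\Gamma)+\omega/\Gamma\right]^{-1/2},
\eqno(7)
$$
where $c>0$ is an absolute constant.}
\medskip

Earlier work is discussed in Sec.\,2. Three exact estimates for the model
(3) are derived in Sec.\,3. The theorems are proved and compared with (1) in
Sec.\,4.

\sect{2. Harris criterion and $d_{c2}$.}

The existing arguments that bear on (1) are of three kinds.

(a) Simulations in $d=4,5,6$ give exponents above $1/2$ and increasingly
strong multifractality \cite{GC,US,TBT}. The accessible sizes are small, and
the interpretation of such data is the point contested in \cite{S1}.

(b) Analytical arguments favor $d_{c2}=\infty$. They rest on the Bethe
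lattice and loop corrections to it \cite{MF,Baroni}, or on phenomenological
renormalization group equations \cite{Alt,SV}. They are not proofs, and do
not exclude (1) for a given lattice Hamiltonian.

(c) The rigorous general constraint is the Harris criterion \cite{Harris} in
the form of Chayes, Chayes, Fisher and Spencer \cite{CCFS} (see also
\cite{FDG}). A sample of $V$ sites cannot resolve a change of the disorder
distribution much smaller than $V^{-1/2}$. This gives $d\nu\ge2$ for the
finite-size correlation length. A multifractal refinement was proposed by
Janssen \cite{Janssen}, but it presupposes one-parameter scaling, which is
what \cite{S1} rejects.

Law (1) is consistent with (c), because at fixed $s$ its critical region has
width exactly $V^{-1/2}$. For a general observable this width can be
attained: an example is the indicator that most site energies exceed their
median at $w_c$. To exclude the case of equality one must use special
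properties of the spectrum.

We use two. A change of one site energy changes the number of levels below
a given energy by at most one. Also, that number is the imaginary part of a
holomorphic function of the site energies.

The tools for exploiting these properties are borrowed. Lloyd \cite{Lloyd}
observed that a Lorentzian average replaces a site energy by a complex
number. A continuous interpolation between the averaged and the random model
was recently studied by Sabot \cite{Sabot}, and a similar one is used for
Eq.~(15). The expansion over subsets of sites is that of Hoeffding, Efron and
Stein \cite{ES}, and its damping by $e^{-t|S|}$ is standard in the theory of
noise sensitivity \cite{BKS}.

\sect{3. Lorentzian disorder.}

Write $A=H-E=H_0+U-\zeta$, where $U$ and $\zeta$ are diagonal and
$\zeta_x=E-Wc_x$. Let $n_a$ be the number of eigenvalues of $A$ below $a$, so
that $N=n_\omega-n_0$. If all $\im\zeta_x>0$, the spectrum of $A$ lies in the
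lower half-plane. Hence
$$
h_a=-\frac1\pi\Tr\ln(A-a)\,,\qquad -\pi<\arg<0\,,
\eqno(8)
$$
is holomorphic there and $0<\im h_a<V$. For almost all real $\zeta$, the
boundary value of $\im h_a$ is $n_a$.

Pass to the variables $\lambda_x=(\zeta_x-i)/(\zeta_x+i)$ and
$z=(w-i)/(w+i)$, so that $|z|=r(w)$. Each $\lambda_x$ is distributed on the
unit circle with the Poisson density $(1-|z|^2)/|\lambda-z|^2$. A holomorphic
function with bounded imaginary part in the polydisc belongs to the Hardy
space $H^2$, i.e.\ its Taylor coefficients are square summable. On this
space, the average ${\sf E}_x$ over $\zeta_x$ is the substitution
$\lambda_x=z$, that is, $\zeta_x=w$.

At fixed $U$, any square-integrable function $u$ has the orthogonal expansion
$$
u=\sum_Su_S\,,\qquad
u_S=\prod_{x\in S}(1-{\sf E}_x)\prod_{x\notin S}{\sf E}_x\,u\,,
\eqno(9)
$$
where $S$ runs over all subsets of sites. Let $\|\cdot\|_w^2$ be the mean
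square modulus with respect to $\zeta$ and $U$. If $u=\im h$ with $h\in H^2$,
then
$$
\|u_S\|_w^2={\textstyle\frac12}\|h_S\|_w^2\,,\qquad S\ne\emptyset\,.
\eqno(10)
$$
Indeed, $u_S=\im h_S$, and $h_S^2$ is holomorphic and has zero mean. For
$t\ge0$ define
$$
f(t,w)=\frac1{V\omega}\sum_{S\ne\emptyset}e^{-t|S|}\|N_S\|_w^2\,,\qquad
J_u(t,w)=\frac1V\sum_S|S|\,e^{-t|S|}\|u_S\|_w^2\,.
\eqno(11)
$$
Both are nonincreasing in $t$.\footnote{The factor $e^{-t|S|}$ corresponds to
replacing each $\zeta_x$ by $w$ with probability $1-e^{-t}$. Physically,
absorbing leads are attached to a random fraction of the sites.}

The quantity $J_u(0,w)$ is the site average of $\langle\Var_xu\rangle$, where
$\Var_x$ is the variance over $\zeta_x$ alone. By interlacing, $n_a$ varies by
at most one when a single $\zeta_x$ is changed. Therefore
$$
0\le J_{n_a}(t,w)\le{\textstyle\frac14}\,,\qquad\mbox{and also}\qquad
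-\omega\,\partial_tf=J_N\,.
\eqno(12)
$$

\medskip
{\it Relation of $f$ to the number variance.} The difference
$V\omega\,[y-f(0,w)]$ is the variance over $U$ of
$$
N_\emptyset=\frac1\pi\int_0^\omega\im\Tr(H_0+U-w-a)^{-1}\,da\,.
$$
A change of one $U_x$ alters this resolvent by an operator of rank one and
norm at most $2/W$. So it alters $N_\emptyset$ by at most $2\omega/\pi W$. The
Efron--Stein inequality \cite{ES} bounds the variance by
$\frac12V(2\omega/\pi W)^2$, whence
$$
f(0,w)\le y(w,\omega)\le f(0,w)+\frac{\omega}{4W^2}\,.
\eqno(13)
$$

\medskip
{\it Upper bound on $f$.} Fix $U$ and let
$\phi(\zeta)=\Tr(A-a-i\gamma)^{-1}$, with $a$ real and $\gamma>0$. This is a
bounded holomorphic function. Let $v(q)$ be the mean of $|\phi|^2$ for
$\zeta_x=E-qc_x+i(W-q)$. Then
$v(W)-v(0)=\langle|\phi-\langle\phi\rangle|^2\rangle$.

The generator ${\cal L}_x$ of the Cauchy process in $\zeta_x$ has the jump
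measure $db/\pi b^2$, and it acts on $\phi$ as $i\partial/\partial\zeta_x$.
Hence
$$
v'(q)=\sum_x\left\langle{\cal L}_x|\phi|^2-2\re\bar\phi\,{\cal L}_x\phi
\right\rangle
=\sum_x\left\langle\int|\phi(\zeta+be_x)-\phi(\zeta)|^2\,
\frac{db}{\pi b^2}\right\rangle.
\eqno(14)
$$
Let ${\cal G}=(A-a-i\gamma)^{-1}$ and $g={\cal G}_{xx}$. The difference in
(14) equals $b\,({\cal G}^2)_{xx}/(1-bg)$, so the integral equals
$|({\cal G}^2)_{xx}|^2/\im g$.

All sites have the same absorption $\gamma+W-q$. The Ward identity and the
Cauchy--Schwarz inequality then give
$|({\cal G}^2)_{xx}|\le\im g/(\gamma+W-q)$. Also $\langle\im g\rangle\le1/W$,
because averaging restores the full absorption $\gamma+W$. Integrating over
$q$, we obtain
$$
\langle|\phi-\langle\phi\rangle|^2\rangle\le\frac{V}{W\gamma}\,.
\eqno(15)
$$

Now $h_\omega-h_0$ is the integral of $\pi^{-1}\Tr(A-a)^{-1}$ along the contour
$0\to i\omega\to\omega+i\omega\to\omega$. By (15) and Minkowski's inequality,
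its standard deviation at fixed $U$ is at most
$$
\frac1\pi\left(\frac VW\right)^{1/2}
\left(2\int_0^\omega\frac{d\gamma}{\sqrt\gamma}+\sqrt\omega\right)
=\frac5\pi\left(\frac{V\omega}{W}\right)^{1/2}.
$$
By (10), $f(0,w)\le25/(2\pi^2W)$. The condition $r(w)\le1/2$ implies
$W\ge1/3$, so
$$
f(0,w)\le4\qquad\mbox{for }r(w)\le1/2\,.
\eqno(16)
$$

\medskip
{\it Dependence on $w$.} The next estimate is the central one. Let $u=\im h$
be either $N$ or $n_0$. Choose constants $a_S\ge0$ with $a_\emptyset=0$, and put
$F(t,w)=\sum_Sa_Se^{-t|S|}\|u_S\|_w^2$. Suppose that $F(0,w)\le M$ whenever
$r(w)\le1/2$. We claim that for $0<t\le1/2$ and $r=r(w)\le\sqrt{t/2}$,
$$
|F(\tilde t,w)-F(t,w_c)|\le\frac{6Mr}{\sqrt t}\,,\qquad
\tilde t=t+\ln(1-r^2)\in[t-2r^2,\,t]\,.
\eqno(17)
$$
It applies to $f$ with $M=4$, and to $J_{n_0}$ with $M=1/4$. The volume does
not enter.

To prove it, consider the divided difference in one variable,
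$$
(B_zh)(\lambda)=\frac{h(\lambda)-h(z)}{\lambda-z}\,.
$$
We have $B_z=(1-zB_0)^{-1}B_0$ with $\|B_0\|=1$. So $B_z$ is a bounded operator
on $H^2$ that depends holomorphically on $z$ for $|z|<1$. The same is true of
evaluation at $z$.

Let $b_S(z)$ be obtained from $h$ by applying $B_z$ in the variables $x\in S$
and evaluating the other variables at $z$. Then
$h_S=b_S(z)\prod_{x\in S}(\lambda_x-z)$. The factors $|\lambda_x-z|^2$ cancel
the denominators of the Poisson densities, and therefore
$$
\|h_S\|_w^2=(1-|z|^2)^{|S|}\,\|b_S(z)\|^2\,.
\eqno(18)
$$
The norm on the right is taken with uniformly distributed $\lambda_x$ and is
averaged over $U$. It is the norm of a Hilbert space that does not depend on
$z$.

Form the vector $b(z)$ with components $(a_Se^{-t|S|}/2)^{1/2}\,b_S(z)$. It is
holomorphic in $z$, and (10) and (18) give
$$
\|b(z)\|^2=F\big(t+\ln(1-|z|^2),\,w\big)\,.
$$
In the disc $|z|\le\sqrt{t/2}$ the first argument is nonnegative, so
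$\|b(z)\|^2\le M$ there. The Schwarz lemma, applied to the scalar product of
$b(z)-b(0)$ with an arbitrary unit vector, yields
$$
\|b(z)-b(0)\|\le\frac{2\sqrt M\,|z|}{\sqrt{t/2}}\,.
$$
Multiplying by $\|b(z)\|+\|b(0)\|\le2\sqrt M$ and using $4\sqrt2<6$, we obtain
(17).

\sect{4. Level statistics.}

{\it Proof of Theorem 1.} By (17), the part of the number variance that
survives damping with $t\gg\tau^2$ hardly changes over a distance $\tau$. A
drop of the variance is therefore possible only if a substantial part of it is
removed by such damping at $w_c$ itself. We show that this cannot happen on
many scales.

Suppose that $\omega\le\epsilon$, $r(w)\le\tau$ and
$y(w,\omega)\le y(w_c,\omega)-\epsilon$. Put $t=(100\tau/\epsilon)^2$ and assume
$t\le1/2$. Equations (13) and (17) give
$$
y(w,\omega)\ge f(\tilde t,w)\ge f(t,w_c)-0.24\,\epsilon\,,\qquad
y(w_c,\omega)\le f(0,w_c)+0.25\,\epsilon\,.
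$$
Thus $f(0,w_c)-f(t,w_c)\ge\epsilon/2$. By (12),
$$
\frac{\epsilon\omega}2\le\int_0^tJ_N(t')\,dt'\,.
\eqno(19)
$$
Here and below an omitted argument $w$ is understood to be $w_c$.

Now let $\tau\le\tau_0$, so that $\sqrt t\le\epsilon/48$. Put $K=16/\epsilon$;
then $2Kt\le1/2$. We use
$\|N_S\|^2\le2\|(n_0)_S\|^2+2\|(n_\omega)_S\|^2$, together with
$e^{-t'|S|}\ge e^{-Kt|S|}$ for $t'\le t$. This gives
$$
J_N(t')\le J_N(Kt)+2\sum_{a=0,\,\omega}
\left[J_{n_a}(t')-J_{n_a}(Kt)\right].
\eqno(20)
$$
Since $|S|e^{-Kt|S|}\le1/Kt$, Eq.~(16) gives $J_N(Kt)\le4\omega/Kt$. The first
term of (20) therefore contributes at most $\epsilon\omega/4$ to the integral
in (19).

Write $J(t)=J_{n_0}(t,w_c)$. This function does not depend on $\omega$, and we
express the term $a=\omega$ through it. We have
$J_{n_\omega}(t,w_c)=J_{n_0}(t,w_c+\omega)$ and $r(w_c+\omega)\le\omega/2$. Apply
(17) with $M=1/4$, first at $t'$ and then at $2Kt$. Monotonicity in the first
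argument gives
$$
J_{n_\omega}(t')\le J(t')+\frac{\omega}{\sqrt{t'}}\,,\qquad
J_{n_\omega}(Kt)\ge J(2Kt)-\frac{\omega}{\sqrt t}\,.
\eqno(21)
$$
This derivation requires $\omega^2\le2t'$ for the first inequality and
$\omega^2\le2Kt$ for the second. If a condition fails, the corresponding error
term exceeds one, and the inequality follows from (12).

Substituting (20) and (21) into (19), we find
$$
\frac{\epsilon\omega}4\le4D(t)+6\omega\sqrt t\,,\qquad
D(t)=\int_0^t\left[J(t')-J(2Kt)\right]dt'\,.
$$
Since $6\sqrt t\le\epsilon/8$, this means that $\omega\le32D(t)/\epsilon$. Taking
the supremum over $\omega$,
$$
\omega_\epsilon(\tau)\le\frac{32}{\epsilon}\,
D\!\left(\frac{10^4\tau^2}{\epsilon^2}\right),\qquad\tau\le\tau_0\,.
\eqno(22)
$$

The function $J$ is a finite positive combination of decaying exponentials,
with $J(0)\le1/4$. Frullani's integral gives
$$
\int_0^\infty D(t)\,\frac{dt}{t^2}
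=\int_0^1d\mu\int_0^\infty\left[J(\mu t)-J(2Kt)\right]\frac{dt}t
=J(0)\,(1+\ln2K)\,.
\eqno(23)
$$
Finally, $d\tau/\tau^3=(10^4/2\epsilon^2)\,dt/t^2$. Equations (22) and (23)
yield (6), and the theorem is proved.

\medskip
{\it Comparison with the scaling laws.} Consider the cubic lattice, and let the
transition be crossed at $w_c$ by varying $E$ or $W$. The mean density of
states is $\pi^{-1}\langle\im(H_0+U-w)^{-1}_{xx}\rangle$. Near $w_c$ it is
positive, bounded and Lipschitz in $w$, all uniformly in $L$. Thus $y$ differs
from the left side of (1) by a factor that is asymptotically constant in the
critical region.\footnote{In \cite{S2} the window is centered at $E$. The two
conventions differ by a shift $\omega/2$ of the energy. This changes $X$ by
$O(\sqrt\omega)$, which vanishes in the scaling limit.}

Suppose that (1) holds as $L\to\infty$ for each large $s$, and that $Y_s\to Y$.
Suppose also that $Y(X_0)<Y(0)$ for some $X_0$, as is true for (2). Then there
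are constants $\epsilon,C_0,s_0>0$ such that, for each fixed $s\ge s_0$ and all
large $L$,
$$
\omega_\epsilon\big(C_0\sqrt{s/V}\,\big)\ge s/V\,.
\eqno(24)
$$
Take $s_k=4^ks_0$ and $\tau_k=C_0\sqrt{s_k/V}$ for $k=1,\ldots,m$. For large $L$
the intervals $(\tau_k,2\tau_k)$ are disjoint and lie below $\tau_0$. Each
contributes at least $3/(8C_0^2)$ to the integral in (6). Since $m$ is arbitrary,
this is a contradiction.

Hence {\it law (1), (2) is false for the model (3)}. No choice of $k_1$ and $B$
can repair it. Nor can any other function $Y$ that drops below its critical
value.

The same argument applies to one-parameter scaling of the number variance, with
$X=\pm\tau(V/s)^{1/d\nu}$. If $d\nu\le2$, then $(s/V)^{1/d\nu}\le(s/V)^{1/2}$, and
(24) again holds. Therefore such scaling requires
$$
d\nu>2\,.
\eqno(25)
$$
In particular, one-parameter scaling with $\nu=1/2$ is impossible for $d=4$.

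Because (6) is uniform in $V$, Fatou's lemma extends it to
$\liminf_{L\to\infty}\omega_\epsilon(\tau)$. For $d=4$, the self-consistent theory
has a diffusion constant proportional to $\tau$ and
$\xi^2\sim\tau^{-1}\ln(1/\tau)$. Its crossover energy, the diffusion constant
divided by $\xi^2$, is then $\tau^2/\ln(1/\tau)$. The integral
$\int_0d\tau/[\tau\ln(1/\tau)]$ diverges. So the number variance cannot cross over
at this energy either.

\medskip
{\it Proof of Theorem 2.} Put $\tau=r(w)$. If $t=(100\tau/\epsilon)^2>1/2$, then
(7) is immediate, since its right side is at most $c\epsilon^3$. Otherwise (19)
gives $\epsilon\omega/2\le tJ_N(0)$. It remains to show that
$$
J_N(0)\le C\left[\rho(\Gamma)+\omega/\Gamma\right]^{1/2}.
\eqno(26)
$$

Fix a site $x$ and write $(A-a)^{-1}_{xx}=1/(\sigma_a-\zeta_x)$, where $\sigma_a$
does not depend on $\zeta_x$. Put $R_a=(\sigma_a+i)/(\sigma_a-i)$. For real
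energies $|R_a|=1$. The number $n_a$ increases by one when $\zeta_x$ passes
$\sigma_a$. Thus $\Var_xN=p(1-p)$, where $p$ is the probability that $\zeta_x$ lies
between $\sigma_0$ and $\sigma_\omega$. This probability is the length of an arc
between $R_0$ and $R_\omega$ divided by $2\pi$, so
$$
\Var_xN\le{\textstyle\frac14}|R_0-R_\omega|\,.
\eqno(27)
$$

Split each other Lorentzian variable into independent parts of widths
$1-\Gamma$ and $\Gamma$, and average over the second parts. This replaces $R_a$ by
$R_a^\Gamma$, the same function evaluated with disorder $1-\Gamma$ and absorption
$\Gamma$ on the sites other than $x$. It is a conditional expectation, so
$$
\langle|R_a-R_a^\Gamma|^2\rangle=\langle T_a\rangle\,,\qquad
T_a=1-|R_a^\Gamma|^2\,.
$$
The function $R_a^\Gamma$ is holomorphic for $\im a>-\Gamma$. There
$\im\sigma_a\le1/2$, so it is bounded by 3. Hence
$|R_0^\Gamma-R_\omega^\Gamma|\le3\omega/\Gamma$ and $T_\omega\le T_0+6\omega/\Gamma$.

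Let $\sigma$ be the value of $\sigma_0$ with this absorption, so that
$T_0=4|\im\sigma|/|\sigma-i|^2$. The Green function in the definition of
$\rho(\Gamma)$ is $G_{xx}=1/(\sigma+(1-\Gamma)c_x-i\Gamma)$. Averaging its
logarithm over $c_x$ gives
$$
\exp\langle\ln\im G_{xx}\rangle_{c_x}
=\frac{\Gamma+|\im\sigma|}{|\sigma-i|^2}\ge\frac{T_0}4\,.
$$
By Jensen's inequality,
$T_0\le T_0^{1/2}\le2\langle(\im G_{xx})^{1/2}\rangle_{c_x}$. The triangle
inequality now gives
$$
\langle|R_0-R_\omega|\rangle\le\langle T_0\rangle^{1/2}
+\left(\langle T_0\rangle+6\omega/\Gamma\right)^{1/2}
+\min(2,\,3\omega/\Gamma)\,.
$$
Insert this in (27) and average over $x$. The result is (26), and the theorem is
proved.

\medskip
Theorem 2 covers the windows $s\sim1$ that are used in simulations, provided
something is known about $\rho$. Suppose that the typical local density of
states vanishes at the transition, i.e.\ $\rho(\Gamma)\to0$ when $L\to\infty$ and
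then $\Gamma\to0$. By (7), a finite drop of $y$ at fixed $s$ then requires
$V\tau^2\to\infty$. So (1) fails at every fixed $s$.

Suppose further that $\rho(V^{-1/2})\le CV^{-\theta/2}$ for some $0<\theta\le1$, as
expected for a multifractal critical point \cite{EM}. Then (7) requires
$\tau^2\gtrsim V^{-1+\theta/4}$. This also excludes the law of \cite{S1} for $d=4$
at fixed $s$, in which $\tau^2\sim(\ln L)/V$. These two statements are
conditional, whereas Theorem 1 is not.

\sect{5. Conclusion}

For any disorder with a Lorentzian component, the crossover energy of the number
variance obeys the bound (6). The bound is strictly stronger than the Harris
criterion $\omega_\epsilon\lesssim\tau^2$, which the self-consistent theory
saturates above four dimensions. It follows that the level-statistics law of
\cite{S1,S2} for $d>4$ is not the asymptotic critical behavior of these models,
however well it fits small systems.

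The result has definite limits. The constant in (6) is large, so the theorem does
not say at which size the fits of \cite{S1} must break down. Pure box or Gaussian
disorder is reached only through universality, which has been checked numerically
against the Lloyd model for $d=3$ \cite{SO} but is not proved. The law of
\cite{S1,S3} for the Lyapunov exponent of a bar is not tested directly. Finally,
we have not shown that $d_{c2}=\infty$. We have shown that any theory of the
transition in high dimensions must have a critical region parametrically wider
than that of (1).

\end{document}
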